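\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\PE}{\operatorname{PE}}
\newcommand{\PL}{\operatorname{PLog}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\epsilon}

\title{Heterotic plane wave fivebranes\\ and the E-string index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the supersymmetric index of the heterotic plane wave matrix model in the large $N$ sector that describes a spherical fivebrane inside the Ho\v{r}ava-Witten wall. The sector contains many two-dimensional blocks and any number of one-dimensional ones. We prove that its index equals, to all orders in all eleven fugacities, a free hypermultiplet factor times the sum of E-string elliptic genera that Kim and Razamat recently proposed as the superconformal index of the $(1,0)$ theory. We deduce that the index is $E_8$ invariant, although the free spectrum is not. This settles the puzzle left open by Motl, Neitzke and Sheikh-Jabbari. The identity also proves that the Kim-Razamat series is symmetric in the three rotation fugacities. For $k$ separated fivebranes we obtain the $k$-th power of the same index.
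\end{abstract}

\section{Introduction}

Matrix theory \cite{BFSS} asks us to build every object of M-theory out of D0-branes. Membranes are easy to build in this way, and transverse fivebranes are not. The situation improves on the plane wave, where the matrix model \cite{BMN} has isolated vacua and fivebranes can be identified with vacua containing very many small fuzzy spheres \cite{MSV}. The index of that model is now known in every vacuum \cite{Chang,CDL} and has been matched with a limit of the ABJM index \cite{KLP,CL}.

A fivebrane inside a Ho\v{r}ava-Witten wall is a harder test. Even a single one carries an interacting $(1,0)$ theory with $E_8$ symmetry, the E-string theory \cite{GH,SW}. Motl, Neitzke and Sheikh-Jabbari \cite{MNS} constructed the $\OO(N)$ matrix model for a plane wave with such a wall. They showed that the free spectrum of a large hemispherical membrane has $E_8$ symmetry. They also proposed $(2,2,\dots,2)$ as the fivebrane vacuum and recognized in it the free center of mass of the fivebrane. The interacting theory was left open, and so was the $E_8$ symmetry of this vacuum. They found a $\mathbf{135}$ of $\SO(16)$ with no visible $E_8$ partners, and suggested that neighboring vacua might be needed.

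On the field theory side there has been recent progress. Kim and Razamat \cite{KR} proposed a formula for the superconformal index in terms of the elliptic genera $Z_n$ of $n$ E-strings \cite{KKLPV}, and Okazaki \cite{Okazaki} reached the same series from a five-dimensional gauge theory. The formula singles out one of the three rotation planes of $S^5$. Its symmetry under permuting them, like its $E_8$ covariance, was checked in finite expansions.

In this paper we show that the matrix model produces exactly this series. Let $\I_5$ be the index of the vacua $(2^M,1^a)$, with $M\to\infty$ and summed over $a\ge0$. It is a power series in three rotation fugacities $x_i$, with coefficients depending on eight $\SO(16)$ fugacities $y_r$. Our main result is
\begin{equation}\label{main}
\boxed{\;\I_5(x_1,x_2,x_3;y)=\prod_{i=1}^3\frac1{(x_i;x_i)_\infty}\ \sum_{n=0}^\infty (x_1x_2x_3)^{n/2}\,Z_n(\tau;\eps_1,\eps_2;m)\;}
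\end{equation}
where $x_{1,2}=e^{2\pi i\eps_{1,2}}$, $x_3=e^{2\pi i\tau}$ and $y_r=e^{2\pi i m_r}$. The right side is expanded first in $x_3$ and then in $x_1,x_2$.

Each side of \eqref{main} reveals a symmetry hidden in the other. The left side is manifestly symmetric in the $x_i$, so the Kim-Razamat series is too. The right side leads to $E_8$ invariance of the matrix model index. For this step we need the Weyl invariance of every $Z_n$. That property has long been expected and was checked for small $n$ in \cite{KKLPV}; we supply a proof in Section \ref{e8}.

We should say what is assumed. The index around a vacuum is computed at $\mu=\infty$ and is unchanged to all orders in perturbation theory about that vacuum. Treating a family of vacua as a separate sector at $N=\infty$ is the prescription of \cite{MSV,MNS}, and we adopt it as the definition of $\I_5$. Once $\I_5$ and $Z_n$ are written as integrals, everything below is a mathematical statement about these integrals.

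\section{Brief review of the heterotic matrix model}\label{review}

All the facts in this section are from \cite{MNS}. We measure energies in units of $\mu$.

The model has gauge group $\OO(N)$, symmetry $\mathrm{SU}(4|1)\times\mathrm{U}(1)\times\SO(16)$, and sixteen real fermions $\lambda^r$ in the vector representation of the gauge group. A vacuum consists of $n_k$ fuzzy hemispheres of dimension $k$, with $\sum_k kn_k=N$. It leaves $\prod_k\OO(n_k)$ unbroken.

Between blocks of sizes $k$ and $l$ there is one set of the following oscillators for each $j_0=\frac{|k-l|}2,\frac{|k-l|}2+1,\dots,\frac{k+l}2-1$:
\[
\begin{array}{|c|ccc|cc|}\hline
\text{Mode}& x_{jm}&\alpha_{jm}&\beta_{jm}&\chi_{jm}&\eta_{jm}\\ \hline
j& j_0& j_0-1& j_0+1& j_0-\frac12& j_0+\frac12\\
H-j/3& 1/6&1/3&0&1/4&1/12\\
\SO(6)&\mathbf 6&\mathbf 1&\mathbf 1&\bar{\mathbf 4}&\mathbf 4\\ \hline
\end{array}
\]
The modes $\chi,\eta$ are fermionic, modes with $j<0$ are absent, and $M^{12}=m$ runs from $-j$ to $j$. For $k=l$ a mode is a symmetric tensor of $\OO(n_k)$ if $j-m$ is even and an antisymmetric one if $j-m$ is odd.

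A block of size $k$ also carries fermions $\lambda^r_{-m}$, with $m=\frac{k-1}2,\frac{k-3}2,\ldots>0$, which have $H=m/3$ and $M^{12}=-m$. If $k$ is odd there are in addition sixteen zero modes, and the ground state of the block has $H=1/3$ and $M^{12}=-1$. For even $k$ these ground state charges vanish.

\section{The index around a general vacuum}

One supercharge has anticommutator
\[
\mathcal E=H+\tfrac13M^{12}-\tfrac16(M^{45}+M^{67}+M^{89})
\]
with its adjoint. It commutes with the three charges $J_i=M^{2i+2,2i+3}-M^{12}$ and with the Cartan generators $F_r$ of $\SO(16)$. We refine the index of \cite{MNS} to
\[
\I=\Tr\,(-1)^Fe^{-\beta\mathcal E}\prod_{i=1}^3x_i^{J_i}\prod_{r=1}^8y_r^{F_r},
\]
and evaluate it as was done for the $\mathrm U(N)$ model in \cite{Chang}.

Let $\psi_j$ raise every fugacity and holonomy to the $j$-th power. We write $\PE[f]=\exp\sum_{j\ge1}\psi_jf/j$, and $\PL$ for its inverse. For a character $X$ we have $\Lambda^2X=\frac12(X^2-\psi_2X)$ and $\Sym^2X=\frac12(X^2+\psi_2X)$. We abbreviate
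\[
p=x_1x_2x_3,\qquad P=\prod_i(1-x_i),\qquad P_+=\prod_i(1+x_i),\qquad V=\sum_r(y_r+y_r^{-1}),
\]
and let $e_1,e_2$ be the first two elementary symmetric functions of the $x_i$.

A matrix oscillator can have $\mathcal E=0$ only if $m=-j$. Three components of $x$ and the mode $\beta$ then contribute $(e_1+p)p^{j_0}$. Three components of $\eta$ and one of $\chi$ contribute $-(e_2+1)p^{j_0}$, except that $\chi$ is missing at $j_0=0$. For $k=l$ these bosons are symmetric and these fermions are antisymmetric. Every $\lambda_{-m}$ has $\mathcal E=0$ and weight $p^m$. The ground state of an odd block has weight $p$, and the zero modes of $n$ equal odd blocks contribute
\[
S(g)=\prod_{r=1}^8\det\big(y_r^{1/2}-y_r^{-1/2}g\big),\qquad g\in\OO(n).
\]
This fixes our convention for the chirality of the $\mathbf{128}$.

Put $X_k=\Tr g_k$ and define
\[
C_{kl}=\sum_{j_0}p^{j_0},\qquad \sigma_k=p^{(k-1)/2}+p^{(k-3)/2}+\cdots\quad\text{(positive exponents only)}.
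\]
Projecting onto gauge singlets with normalized Haar measures gives
\begin{multline}\label{index}
\I_{n_1,n_2,\dots}=\int\prod_k dg_k\prod_{k\ \rm odd}p^{n_k}S(g_k)\\
\times\PE\Big[\sum_k\Big(\Lambda^2X_k+\frac{P_+}2C_{kk}\,\psi_2X_k-\sigma_kVX_k\Big)-\frac P2\sum_{k,l}C_{kl}X_kX_l\Big].
\end{multline}

\section{The fivebrane picture}

\subsection{Integrating out many equal blocks}

For $g\in\OO(M)$ and $Y=\Tr g$, the average of any fixed polynomial in the traces $Y_j=\psi_jY$ is exactly Gaussian once $M$ is large enough \cite{DS}. The $Y_j$ are independent, with variance $j$, and with mean $1$ for even $j$ and $0$ for odd $j$. Multiplying this Gaussian density by $\PE[\Lambda^2Y]$ cancels all its dependence on $Y_j$, leaving a factor $e^{-1/2j}$ for each even $j$. Completing the square for each $j$ therefore gives
\begin{multline}\label{gauss}
\lim_{M\to\infty}\int_{\OO(M)}dg\,\PE\Big[\Lambda^2Y-\frac c2Y^2+\frac d2\psi_2Y+AY\Big]\\
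=\prod_{j\ge1}(\psi_jc)^{-1/2}\ \PE\Big[\frac{A^2}{2c}+\frac{d\,\psi_2A}{2\,\psi_2c}+\frac14\Big(\frac{d^2}{\psi_2c}-1\Big)\Big].
\end{multline}
This holds coefficientwise whenever $c-1$, $d-1$ and $A$ are formal series without constant term.

\subsection{A single fivebrane}

Take $n_1=a$, $n_2=M$ and no larger blocks, and write $X=X_1$. We apply \eqref{gauss} to $\OO(M)$, with
\[
c=P(1+p),\qquad d=P_+(1+p),\qquad A=-p^{1/2}(V+PX).
\]
The $A$-dependent part of the exponent is $\varphi(V+PX)$, where
\begin{equation}\label{phi}
\varphi(U)=\frac p{2P}\Big[\frac{U^2}{1+p}-\frac{1+p}{1+p^2}\,\psi_2U\Big].
\end{equation}
Collecting the terms in $X$ we find
\begin{equation}\label{I5}
\I_5=\sum_{a\ge0}\I_5^{(a)},\qquad
\I_5^{(a)}=\lim_{M\to\infty}\I_{a,M}=p^a\,\PE[f_0]\int_{\OO(a)}dg\,S(g)\,\PE[f_1],
\end{equation}
with
\begin{align}
f_0&=\varphi(V)+\frac14\Big[\frac{P_+(1+p)^2}{P(1+p^2)}-1\Big]+\frac12\Big[\sum_i\frac{x_i}{1-x_i}-\frac p{1-p^2}\Big],\label{f0}\\
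f_1&=\Lambda^2X-\frac{P}{2(1+p)}X^2+\frac{P_+(1-p)}{2(1+p^2)}\psi_2X+\frac p{1+p}VX.\label{f1}
\end{align}
The term $\I_5^{(a)}$ starts at order $p^a$, so only finitely many vacua contribute to each coefficient. Both parities of $N$ occur, as they do for the membrane in \cite{MNS}.

\subsection{Several fivebranes}

Now allow larger blocks as well. This replaces $A$ by $A-cL$, where $L=\sum_{k>2}p^{(k-2)/2}X_k$. The exponent in \eqref{gauss} gains the terms
\[
p^{1/2}(V+PX)L+\frac c2L^2-\frac d2\psi_2L .
\]
The term in $XL$ cancels the coupling $C_{1k}=p^{(k-1)/2}$ in \eqref{index}. The others are absorbed using
\[
\sigma_k-p^{(k-1)/2}=\sigma_{k-2},\qquad C_{kl}-(1+p)p^{(k+l-4)/2}=C_{k-2,l-2}.
\]
What remains is the integrand \eqref{index} with all the larger blocks shortened by two:
\begin{equation}
\lim_{n_2\to\infty}\I_{n_1,n_2,n_3,n_4,\dots}=\I_5^{(n_1)}\;\I_{n_3,n_4,\dots}.
\end{equation}
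So larger blocks decouple from the fivebrane, which is why we leave them out of $\I_5$.

Iterating, send $n_2,n_4,\dots,n_{2k}$ to infinity and sum over $n_1,n_3,\dots,n_{2k-1}$. The result is exactly $(\I_5)^k$. This confirms, for the full index, the suggestion of \cite{MNS} that these vacua describe $k$ fivebranes.

\subsection{The fate of the $\mathbf{135}$}

The troublesome state of \cite{MNS} is $\lambda^r\eta_{\frac12,-\frac12}\lambda^s|0\rangle$, with $H=7/12$. It cannot be completed to an $E_8$ multiplet at $\mu=\infty$, whatever vacua are added. The $\mathbf{135}$ contains the weight $(2,0^7)$, whose $E_8$ Weyl orbit contains $(1^4,0^4)$. With no odd block, that weight needs four $\lambda$'s and hence $H\ge2/3$. With one odd block all weights are half-integral. With two or more, $H\ge2/3$ again.

However, this state does not survive in the index. Its contribution $-pe_2\Sym^2V$ cancels against that of $\lambda^r[x^a,x^b]\lambda^s|0\rangle$, where $x=x_{00}$. Indeed
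\[
P\varphi(V)=p\,\Lambda^2V-p^2\,\Sym^2V+O(p^3),
\]
so the first $\mathbf{135}$ in the index appears at order $p^2$.

At that order it has partners. Consider the monomial $p^2$ in $P\,\PL\I_5$. Expanding \eqref{f0} and \eqref{f1} gives
\[
\begin{array}{ll}
a=0:& \mathbf 1-\Sym^2\mathbf{16}=-\mathbf{135},\\
a=1:& \mathbf{128}-\mathbf{16}\otimes\mathbf{128}'=-\mathbf{1920},\\
a=2:& \mathbf{6435}-\Sym^2\mathbf{128}=-\mathbf{1820}-\mathbf 1 .
\end{array}
\]
The total is $-(\mathbf{3875}+\mathbf 1)$. These are the quadratic relations of the one-instanton moduli space of $E_8$. The generators $\mathbf{248}=\mathbf{120}+\mathbf{128}$ appear at order $p$, from $a=0$ and $a=1$. The next two sections extend this pattern to all orders.

\section{The E-string picture}

From now on we single out $x_3$ and put
\[
q=x_3,\qquad t=x_1x_2,\qquad B=(1-x_1)(1-x_2),\qquad B_+=(1+x_1)(1+x_2).
\]
Thus $p=qt$, $P=(1-q)B$ and $P_+=(1+q)B_+$.

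\subsection{The elliptic genera}

The genus $Z_n$ is that of a $(0,4)$ gauge theory with gauge group $\OO(n)$ \cite{KKLPV}. We write it in a form that treats all flat connections on $E=\C/(\Z+\tau\Z)$ together. Our convention is $\theta_1(u)=iq^{1/8}z^{-1/2}(q;q)_\infty(z;q)_\infty(q/z;q)_\infty$ with $z=e^{2\pi iu}$. Define
\begin{gather*}
f(u)=\frac{\theta_1(u)\,\theta_1(u+\eps_1+\eps_2)}{\theta_1(u+\eps_1)\,\theta_1(u+\eps_2)},\qquad
h(u)=-\frac{\prod_r\theta_1(m_r+u)}{\eta(\tau)^6\,\theta_1(\eps_1+2u)\,\theta_1(\eps_2+2u)},\\
h_\omega=-\frac{\prod_r\theta_\omega(m_r)}{\eta(\tau)^6\,\theta_1(\eps_1)\,\theta_1(\eps_2)},
\end{gather*}
where $\theta_\omega=\theta_1,\theta_2,\theta_3,\theta_4$ for the half-periods $\omega=0,\frac12,\frac{1+\tau}2,\frac\tau2$.

A component of the space of flat connections is labeled by a set $D$ of half-periods with $n=2\ell+|D|$. Its eigenvalues $\phi_\alpha$ are $\pm u_1,\dots,\pm u_\ell$ and the elements of $D$. Then $Z_0=1$ and
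\begin{equation}\label{Zn}
Z_n=\sum_D\frac{\text{JK-Res}\;\Omega_D}{2^{\ell+|D|}\,\ell!},\qquad
\Omega_D=\prod_{\omega\in D}h_\omega\ \prod_{j=1}^\ell h(u_j)h(-u_j)f'(0)\,du_j\ \sideset{}{'}\prod_{\alpha<\beta}f(\phi_\alpha+\phi_\beta).
\end{equation}
The prime omits the pairs $(u_j,-u_j)$. The symbol JK-Res is the sum of Jeffrey-Kirwan residues \cite{BEHT}, where the pole $\phi_\alpha+\phi_\beta+\eps_i=0$ has the charge given by its linear part in $u$.

We need three elementary properties of \eqref{Zn}.
\begin{itemize}
\item[(i)] $Z_n$ is a finite sum of iterated residues, taken at rational combinations of $\eps_1,\eps_2,1,\tau$. It is therefore meromorphic, with poles only where $k\eps_1+l\eps_2\in\Z+\tau\Z$ for finitely many integer pairs $(k,l)\neq0$. Its $q$-expansion converges uniformly, for large $\im\tau$, on compact sets that avoid the loci $k\eps_1+l\eps_2\in\Z$.
\item[(ii)] The functions $f(u)$ and $h(u)h(-u)$ are elliptic in $u$. Under $\eps_1\to\eps_1+\tau$, each $f$ and $f'(0)$ gains a factor $x_2^{-1}$, and each eigenvalue contributes a factor $-q^{1/2}x_1$. Hence
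\begin{equation}\label{shift}
Z_n(\eps_1+1)=(-1)^nZ_n,\qquad Z_n(\eps_1+\tau)=(-q^{1/2}x_1)^n\,x_2^{-n(n-1)/2}\,Z_n .
\end{equation}
Changing $u\to-u$ also shows that $Z_n(-\eps_1,-\eps_2)=Z_n(\eps_1,\eps_2)$.
\item[(iii)] A modular transformation $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ permutes the $\Omega_D$, preserves the charges, and produces a factor independent of $u$ and $D$. So $Z_n$ is multiplied by
\[
\pm\exp\Big[\frac{\pi i c}{c\tau+d}\Big(n\sum_rm_r^2-n(\eps_1^2+\eps_2^2)+n(n-1)\eps_1\eps_2\Big)\Big].
\]
\end{itemize}

\subsection{Reduction to two orthogonal integrals}

Put $T(X)=-\frac12BX^2+\frac12B_+\psi_2X$. For a polynomial $F$ in the traces of $g\in\OO(a)$, define
\begin{equation}\label{molien}
\langle F\rangle_a^x=\int_{\OO(a)}dg\,F\,\PE[\Lambda^2X+T(X)]
=\int_{\OO(a)}dg\,F\,\frac{\det_{\Lambda^2}(1-tg)}{\prod_{i=1}^2\det_{\Sym^2}(1-x_ig)} .
\end{equation}
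The integral is taken for $|x_1|,|x_2|<1$. It is a rational function, and we continue it as such. We write $\langle F\rangle^{1/x}_b$ for the same function at $(x_1^{-1},x_2^{-1})$, with a holonomy of trace $Y$.

The key step is the following formula, valid order by order in $q$:
\begin{equation}\label{two}
z_n\equiv p^{n/2}Z_n=\sum_{a+b=n}p^a\,\Big\langle\big\langle S(g)\,\PE[W]\big\rangle_a^x\Big\rangle_b^{1/x},
\end{equation}
where
\begin{equation}\label{W}
W=\frac{q(1+t^{-1})}{1-q}\big(T(X)+T(Y)\big)-\frac{q^{1/2}(1+t^{-1})}{1-q}BXY-\frac{qX+q^{1/2}Y}{1-q}V .
\end{equation}
Only integer powers of $q$ survive, because $-1\in\OO(b)$ forces even degree in $Y$.

To derive it, we use a statement about contours proved in Appendix \ref{cycle}. The residue sum in \eqref{Zn} equals a sum of integrals over the $2^\ell$ tori on which each $u_j$ runs along either $\mathbb R/\Z$ or $\frac\tau2+\mathbb R/\Z$. The first circle is traversed in the negative direction, and the poles among its eigenvalues are avoided by continuing from $|x_i|<1$. The second is traversed in the positive direction, and its poles are avoided by continuing from $|x_i|>1$.

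Let $a$ eigenvalues lie on the first circle and $b$ on the second, counting the elements of $D$. After removing the shift $\tau/2$, they exponentiate to the eigenvalues of elements of $\OO(a)$ and $\OO(b)$, with traces $X$ and $Y$. The product formula for $\theta_1$ gives
\[
f(u)=\PE\Big[-\frac{B\,(z+q\,t^{-1}z^{-1})}{1-q}\Big].
\]
Together with the factors $h$, this yields the following contributions:
\begin{align*}
\text{first circle:}&\quad (qt)^{a/2}\,S(g)\,\PE\Big[\frac{1+q/t}{1-q}\,T(X)-\frac{q}{1-q}VX\Big],\\
\text{second circle:}&\quad (t/q)^{b/2}\,\PE\Big[\frac{1+q/t}{1-q}\,T(Y)-\frac{q^{1/2}}{1-q}VY\Big],\\
\text{mixed pairs:}&\quad \PE\Big[-\frac{q^{1/2}(1+t^{-1})}{1-q}BXY\Big].
\end{align*}
In the first two lines each vanishing factor $1-1$ is replaced by $-du_j$, which is its contribution to $f'(0)\,du_j/2\pi i$.

Now $T(X)$ contains $-\Lambda^2X$, whose plethystic exponential is the Weyl determinant. Summing over $D$ and over the tori, with the symmetry factors in \eqref{Zn}, therefore produces the Haar measures of $\OO(a)$ and $\OO(b)$. The orientations leave a sign $(-1)^{\ell_b}$, where $\ell_b$ is the number of variables $u_j$ on the second circle.

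Finally, the ratio of determinants in \eqref{molien} for $\OO(b)$ equals $(-1)^{\ell_b}t^{-b}$ times the same ratio at $1/x$. Here the sign is the determinant of minus the holonomy on $\Lambda^2\C^b$, which has $\ell_b$ zero weights. The two signs cancel, and the prefactors combine to $p^{(a-b)/2}$. This proves \eqref{two}.

\subsection{The sum over string number}

Introduce the generating function
\[
\ZZ(w)=\sum_{n\ge0}w^nz_n=\PE\Big[\sum_{n\ge1}\sum_{k\ge0}F_{n,k}\,w^nq^k\Big].
\]
In Appendix \ref{poles} we deduce from \eqref{two} that
\begin{equation}\label{adm}
F_{n,0}=\delta_{n,1}\,\frac tB,\qquad B\,F_{n,k}\ \text{is a Laurent polynomial in }x_1,x_2 .
\end{equation}

We claim that for each $k$ only finitely many $F_{n,k}$ are nonzero. Scale $x_{1,2}\to sx_{1,2}$ and let $s\to\infty$. At order $q^k$, formula \eqref{two} involves only $a\le k$ and a finite list of insertions that does not depend on $n$. The averages $\langle\cdot\rangle^{1/x}_b$ stay bounded. So the coefficient of $q^k$ in $z_n$ grows at most like a power of $s$ independent of $n$, and it is bounded for $k=0$. The same is then true of the plethystic logarithm: $F_{n,k}=O(s^{\gamma_k})$ for some $\gamma_k$ independent of $n$.

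On the other hand, property (ii) gives $z_n(x)=t^nz_n(1/x)$ at fixed $q$, and hence $F_{n,k}(x)=t^nF_{n,k}(1/x)$. So $F_{n,k}=O(s^{2n-\gamma_k})$ as $s\to0$. Every monomial of $BF_{n,k}$ must therefore have total degree between $2n-\gamma_k$ and $\gamma_k+2$. For $n>\gamma_k+1$ there are no such monomials, as claimed.

We conclude that
\begin{equation}\label{R}
\ZZ(w)=\PE[wt/B]\;R(w),
\end{equation}
where each $q$-coefficient of $R(w)$ is a polynomial in $w$. We can expand \eqref{R} in two ways.

Expand first around $x_1=x_2=0$. The coefficient of $w^n$ in $\PE[wt/B]$ is $O(t^n)$. So the sum in \eqref{main} converges coefficientwise, and
\begin{equation}\label{small}
\sum_nz_n=\PE[t/B]\;R(1).
\end{equation}
Expand instead around $x_1=x_2=\infty$, where $t/B=1/(1-x_1^{-1})(1-x_2^{-1})$ starts with $1$. The coefficient of $w^n$ in $\PE[wt/B]$ is $z_n|_{q=0}$, and it now tends to the invertible limit $\PE[t/B-1]$. Hence
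\begin{equation}\label{large}
\lim_{n\to\infty}\frac{z_n}{z_n|_{q=0}}=R(1).
\end{equation}
The same $q$-series of rational functions thus governs both the sum over $n$ and the limit of large $n$.

\subsection{Comparison with the matrix model}

We compute the limit \eqref{large} from \eqref{two}. At each order in $q$ the number $a$ is bounded, so $b\to\infty$ and we may use \eqref{gauss}, as a series in $q^{1/2}$ and $1/x_{1,2}$. Inverting $x_1,x_2$ turns $T(Y)$ into $T(Y)/t$. Adding the terms in $W$ gives
\[
c=\frac{B(1+p)}{t(1-q)},\qquad d=\frac{B_+(1+p)}{t(1-q)},\qquad A=-\frac{q^{1/2}}{1-q}\big(V+(1+t^{-1})BX\big).
\]
The $A$-dependent part of \eqref{gauss} is $\varphi\big(V+(1+t^{-1})BX\big)$, with the same function \eqref{phi} as in the matrix model. The full exponent depending on $V$ or $X$ is thus
\[
\varphi\big(V+(1+t^{-1})BX\big)+\Lambda^2X+\frac{1+q/t}{1-q}\,T(X)-\frac q{1-q}VX .
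\]
Its terms in $VX$, $X^2$ and $\psi_2X$ simplify by the three identities
\begin{align*}
\frac{p(1+t^{-1})}{1+p}-q&=\frac{(1-q)\,p}{1+p},\\
\frac{p(1+t^{-1})^2}{1+p}-\Big(1+\frac qt\Big)&=-\frac{(1-q)^2}{1+p},\\
\Big(1+\frac qt\Big)-\frac{p(1+p)(1+t^{-2})}{1+p^2}&=\frac{(1-q^2)(1-p)}{1+p^2},
\end{align*}
which follow from $p=qt$. The result is exactly $\varphi(V)+f_1$, with $f_1$ as in \eqref{f1}.

It remains to compare the factors independent of $V$ and $X$. The ratio $d^2/\psi_2c$ equals $P_+(1+p)^2/P(1+p^2)$, as in \eqref{f0}. The $q$-dependent part of $\prod_j(\psi_jc)^{-1/2}$ is
\[
\PE\Big[-\frac12\,\frac q{1-q}-\frac12\,\frac p{1-p^2}\Big].
\]
This differs from \eqref{f0} only in the sign of $q/(1-q)$. Therefore
\begin{equation}\label{match}
R(1)=(q;q)_\infty\,\frac{\I_5}{\I_5|_{q=0}} .
\end{equation}
The $q$-coefficients on both sides are the same rational functions of $x_1,x_2$, so we may expand them around zero.

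From \eqref{f0} we read off $\I_5|_{q=0}=\PE[1/B-1]$. Combining \eqref{small} and \eqref{match} gives
\[
\I_5=\PE\Big[\frac q{1-q}+\frac{1-t}B-1\Big]\sum_nz_n=\PE\Big[\sum_{i=1}^3\frac{x_i}{1-x_i}\Big]\sum_nz_n .
\]
This is \eqref{main}.

To interpret the prefactor, use $\sum_ix_i/(1-x_i)=(1+2p-e_2)/P-1$ to write
\begin{equation}\label{split}
\I_5=\PE\Big[\frac{1+p}P-1\Big]\;\I_E,\qquad \I_E=\PE\Big[\frac{p-e_2}P\Big]\sum_{n\ge0}p^{n/2}Z_n .
\end{equation}
The first factor is the center of mass hypermultiplet, with one neutral mode removed. Its two towers $1/P-1$ and $p/P$ are the protected multiplets found in \cite{MNS}. The factor $\I_E$ is a tensor multiplet times a sum over strings. It is the formula of \cite{KR} for the rank one E-string theory.

By \eqref{index}, $\I_5$ is a power series in the $x_i$ with integer coefficients, symmetric under their permutations. So \eqref{split} proves that $\I_E$ has the same properties. In particular, all the negative powers of $x_1,x_2$ that occur in individual terms $p^{n/2}Z_n$ cancel in the sum.

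\section{$E_8$ symmetry}\label{e8}

We now show by induction that every $Z_n$ is invariant under the Weyl group of $E_8$. The argument combines factorization, in the manner of \cite{Okounkov}, with the familiar fact that a holomorphic Jacobi form of negative index vanishes.

For $n=1$, formula \eqref{Zn} reads
\[
Z_1=-\frac{\Theta(m)}{\eta(\tau)^6\,\theta_1(\eps_1)\,\theta_1(\eps_2)},\qquad \Theta=\frac12\sum_\omega\prod_r\theta_\omega(m_r).
\]
Here $\Theta$ is the theta function of the $E_8$ lattice, so $Z_1$ is invariant.

Let $n\ge2$ and assume invariance for fewer strings. For a Weyl group element $\varsigma$, put
\[
\Delta=\theta_1(\eps_1)\,\theta_1(\eps_2)\,\big[Z_n(m)-Z_n(\varsigma m)\big].
\]
The difference $z_n-\sum_kF_{n,k}q^k$ is a polynomial in the $\psi_jz_l$ with $l<n$, so it is invariant. By \eqref{adm}, every $q$-coefficient of $\Delta$ is then an entire function of $\eps_1,\eps_2$.

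We next show that $\Delta$ itself has no poles. By (i), a component of its polar set has the form
\[
k\eps_1+l\eps_2=\alpha+\beta\tau,\qquad \alpha,\beta\in\mathbb Q .
\]
The modular factor in (iii) depends on $m$ only through $\sum_rm_r^2$, so it is the same for both terms of $\Delta$. The polar set is therefore modular invariant, and we may assume $\beta=0$. Take a small disc transverse to this component at a generic point. For large $\im\tau$ the disc meets no other component, and the $q$-expansion converges uniformly on its boundary. Each coefficient is holomorphic in the disc, so all negative Laurent coefficients of $\Delta$ vanish. The component is not a pole after all.

Thus $\Delta$ is entire in $\eps_1$. By \eqref{shift} it is periodic up to sign under $\eps_1\to\eps_1+1$, and is multiplied by a constant times $e^{2\pi i(n-1)\eps_1}$ under $\eps_1\to\eps_1+\tau$. If it were nonzero, the argument principle would give it $1-n<0$ zeros in a period cell. Hence $\Delta=0$, which completes the induction.

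By \eqref{main}, $\I_5$ is Weyl invariant. Its weights lie in the $E_8$ lattice, since invariance under $-1\in\OO(N)$ puts those of $\I_5^{(a)}$ in $a(\frac12,\dots,\frac12)+D_8$. We conclude that \emph{every coefficient of the fivebrane index is an integer combination of $E_8$ characters}. The same holds for $\I_E$ and for the index $(\I_5)^k$ of $k$ separated fivebranes.

\section{Conclusions and outlook}

The fivebrane sector of the heterotic plane wave matrix model has the same index as the one proposed for the E-string theory with its center of mass. The $E_8$ symmetry appears after summing over one-dimensional blocks and passing to the index, and both steps are necessary. Since the matrix model does not start from the tensor branch, \eqref{main} is also an independent all-orders test of the proposal of \cite{KR}. Several questions remain.

\begin{itemize}
\item \textbf{An action on states.} We have proved invariance of a character. It would be better to construct the generators in the $\mathbf{128}$, which must change the parity of $N$, on the cohomology of the supercharge.
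\item \textbf{Coincident fivebranes.} The vacua $(2k,\dots,2k)$ and their neighbors should describe the rank $k$ theory. Small even blocks cost no energy there, so the sum over vacua has to be regulated before it can be compared with \cite{KR,Okazaki}.
\item \textbf{Tunneling.} At finite $N$ and $\mu$ only the sum of \eqref{index} over all vacua is protected nonperturbatively. We have not derived the separation into sectors at $N=\infty$ from the dynamics.
\end{itemize}

\appendix

\section{The integration cycle}\label{cycle}

Take $\eps_1,\eps_2$ real, with $1,\eps_1,\eps_2$ linearly independent over $\mathbb Q$. This suffices, because the $q$-coefficients of both sides of \eqref{two} are meromorphic.

The poles of $\Omega_D$ lie on hyperplanes $K\subset E^\ell$ of the form $\rho_K(u)+\eps_i+\omega=0$, where $\rho_K$ is one of $\pm u_j$, $\pm u_j\pm u_k$, $\pm2u_j$. The charges of the hyperplanes through any point lie in an open half-space. Otherwise they would satisfy a linear relation with nonnegative integer coefficients. Adding the corresponding equations would then put a nonzero integer combination of $\eps_1,\eps_2$ in $\Z+\tau\Z$.

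Call a smooth map $\xi:E^\ell\to\mathbb R^\ell$ \emph{admissible} if $\rho_K(\xi)>0$ on $K$ for every $K$. Such a map plays the role of the auxiliary field in \cite{BEHT}. Admissible maps exist by a partition of unity, and they form a convex set. The zero set $\Gamma_\xi$ of a generic admissible map is a compact $\ell$-cycle avoiding the poles. By linear homotopy its homology class is independent of $\xi$. We orient it so that, for a product map, each factor is the boundary of $\{\xi_j>0\}$. We evaluate $(2\pi i)^{-\ell}\int_{\Gamma_\xi}\Omega_D$ in two ways.

\subsubsection*{First evaluation: residues}

Fix a generic covector $\nu$. By Farkas' lemma, the admissibility conditions at a point are compatible with $\nu(\xi)<0$ unless $\nu$ lies in the cone of the charges there. This happens only at finitely many points $u_*$. We can therefore choose $\xi$ with $\nu(\xi)<0$ outside small balls around them. Then $\Gamma_\xi$ is a union of cycles inside these balls.

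Integration over one such cycle is a linear functional on forms with poles along the hyperplanes through $u_*$, and it kills exact forms. Place $u_*$ at the origin and evaluate it on $d^\ell u/\rho_1\cdots\rho_\ell$, with $\rho_1,\dots,\rho_\ell$ a basis of charges. We may deform $\xi$, keeping only the conditions for these $\ell$ hyperplanes and the condition $\nu(\xi)<0$ on the boundary of the ball.

If $\nu$ is outside the cone of the $\rho_j$, a constant nonzero $\xi$ is allowed and the integral vanishes. If $\nu$ is inside, we may take $\rho_j(\xi)=\delta^2-|\rho_j(u)|^2$ with $\delta$ small. The cycle is then a torus, and the normalized integral is $1/|\det(\rho_j)|$. These properties characterize the Jeffrey-Kirwan residue \cite{BV}, including at points where more than $\ell$ hyperplanes meet. So the integral equals JK-Res $\Omega_D$.

\subsubsection*{Second evaluation: two circles}

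Define
\[
\xi^0_j=-\sin\big(2\pi\im u_j/\im\tau\big).
\]
Since the $\eps_i$ are real, $\rho_K(\xi^0)=0$ on every $K$. Hence $\xi^0+\delta\xi$ is admissible for all $\delta>0$ if $\xi$ is. For small $\delta$ its zeros lie in thin neighborhoods of the $2^\ell$ tori on which each $\im u_j$ equals $0$ or $\frac12\im\tau$.

In one such neighborhood the poles involve only pairs of eigenvalues near the same circle. They come from the denominators in \eqref{molien}, one set for each circle. Multiply $x_1,x_2$ by $e^{-s}$ in the first set and by $e^{s}$ in the second. For small complex $s$ the map $\xi^0+\delta\xi$ remains admissible in the neighborhood, so the integral is holomorphic at $s=0$.

For small $s>0$, the poles near the first circle have $\im\rho_K(u)<0$. Those near the second, measured from $\tau/2$, have $\im\rho_K(u)>0$. In both cases $\rho_K(\xi^0)>0$, because the sine is odd and monotonic near zero. So $\xi^0$ itself is admissible, and we can replace the cycle by the torus. Our orientation rule gives the negative direction on the first circle and the positive direction on the second.

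The denominators do not depend on $q$, and the rest of the integrand is holomorphic in $q^{1/2}$ up to an overall power. The continuation back to $s=0$ may thus be performed in each $q$-coefficient. This is the prescription used to derive \eqref{two}.

\section{Poles of the string free energy}\label{poles}

Here we prove \eqref{adm}.

\subsubsection*{Linear insertions}

The pairs of commuting symmetric $n\times n$ matrices form a reduced, irreducible complete intersection $\mathcal C_n$, cut out by the entries of the commutator \cite{BPV,Panyushev}. By the Koszul resolution, $\langle U\rangle_n^x$ is the character of $(\C[\mathcal C_n]\otimes U)^{\OO(n)}$ for any representation $U$.

Diagonalizable pairs are dense, so restriction to diagonal pairs embeds $\C[\mathcal C_n]^{\OO(n)}$ in the coordinate ring of $\Sym^n\C^2$. Traces restrict to polarized power sums, which generate that ring, so the embedding is an isomorphism. Thus $\sum_nw^n\langle1\rangle^x_n=\PE[w/B]$. Inverting $x_1,x_2$ gives the first statement in \eqref{adm}.

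Next we use a lemma of Okounkov \cite[Lemma 5.3.4]{Okounkov}, proved in detail in \cite{Rennemo}. Let $\mathcal F_n$ be torus-equivariant coherent sheaves on $\Sym^n\C^2$. Suppose there are associative and commutative isomorphisms $\mathcal F_{m+n}\cong\mathcal F_m\boxtimes\mathcal F_n$ over pairs of disjoint configurations. Then $\PL\sum_nw^n\chi(\mathcal F_n)$ is a series of characters of classes of coherent sheaves on $\C^2$. Each such character is a Laurent polynomial divided by $B$.

Apply this to
\[
\mathcal F_n=\big(\C[\mathcal C_n]\otimes\Lambda^\bullet(\C^n\otimes\C^d)\big)^{\OO(n)},
\]
with a torus also acting on $\C^d$. When the joint spectrum of a commuting pair splits into two disjoint parts, $\C^n$ splits orthogonally into the corresponding generalized eigenspaces. This supplies the required isomorphisms. No signs arise, since invariants have even exterior degree. As $d$ is arbitrary, we obtain for a general plethystic source $A$
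\begin{equation}\label{linear}
\sum_nw^n\big\langle\PE[AX]\big\rangle^x_n=\PE\big[G(w;A)/B\big],
\end{equation}
where $G$ is a series in $w$ and in symmetric functions of $A$, with Laurent polynomial coefficients. The same form holds for $\langle\cdot\rangle^{1/x}_n$, because inversion sends $1/B$ to $t/B$.

This takes care of the terms of $W$ linear in $X$ and $Y$. It also covers
\[
S(g)=\prod_ry_r^{a/2}\ \PE\Big[-X\sum_ry_r^{-1}\Big],
\]
which is a polynomial in the $y_r^{-1}$ up to a rescaling of $w$.

\subsubsection*{Quadratic insertions}

The remaining terms in \eqref{W} are multiples of $BX^2$, $BY^2$, $BXY$, $B_+\psi_2X$ and $B_+\psi_2Y$. We treat them by Mellit's graph counting \cite{Mellit}, allowing for edges that can be reversed.

By the plethystic Wick theorem \cite{GK}, $\PL\ZZ$ is a sum over connected graphs $\mathcal G$. The vertices come from the two copies of \eqref{linear} and the edges from the quadratic terms. Each vertex carries a positive power of $w$ and each edge a positive power of $q$, so finitely many graphs contribute to $F_{n,k}$. The weight of $\mathcal G$ is an average over its automorphisms $\pi$ of a product over $\pi$-orbits. Up to Laurent polynomial factors:
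\begin{itemize}
\item a vertex orbit of length $l$ contributes $1/\psi_lB$;
\item an edge orbit of length $l$ contributes $\psi_lB$ if $\pi^l$ preserves the orientation of its edges;
\item it contributes $\psi_lB_+$ if $\pi^l$ reverses them.
\end{itemize}
The only possible poles are at roots of unity in $x_1$ or $x_2$. Let $x_1=\zeta$ be a primitive $d$-th root. Call a vertex orbit \emph{singular} if $d$ divides its length. Each singular orbit gives a simple pole. Each unreversed edge orbit touching it gives a zero, since its length is a multiple of the length of the vertex orbit.

Reversed edges join a vertex orbit to itself. So the vertex orbits and the unreversed edge orbits form a connected graph, in which we choose a spanning tree. If some vertex orbit is not singular, root the tree there. Each singular orbit then has its own edge leading toward the root, and there is no pole. If all vertex orbits are singular, the tree cancels all but one of the poles. This settles $d=1$.

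Suppose finally that $d>1$ and all vertex orbits are singular. An unreversed orbit outside the tree supplies the missing zero. So does a reversed orbit whose length $l$ is not divisible by $d$. In that case $d$ divides $2l$, so $\zeta^l=-1$ and $\psi_lB_+$ vanishes.

If neither kind of orbit exists, lift the tree to $\mathcal G$, choosing one vertex $v$ in each orbit. Label the vertex $\pi^jv$ by $j$ modulo $d$. This is well defined, all $d$ labels occur, and every edge joins vertices with equal labels. That contradicts the connectedness of $\mathcal G$.

Hence $F_{n,k}$ has at most a simple pole at $x_1=1$ and none at other roots of unity. The same holds for $x_2$, which proves \eqref{adm}.

\begin{thebibliography}{99}
\bibitem{BFSS} T.~Banks, W.~Fischler, S.~Shenker and L.~Susskind, \emph{M theory as a matrix model: a conjecture}, hep-th/9610043.
\bibitem{BMN} D.~Berenstein, J.~Maldacena and H.~Nastase, \emph{Strings in flat space and pp waves from $\mathcal N=4$ super Yang Mills}, hep-th/0202021.
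\bibitem{MSV} J.~Maldacena, M.~M.~Sheikh-Jabbari and M.~Van Raamsdonk, \emph{Transverse fivebranes in matrix theory}, hep-th/0211139.
\bibitem{Chang} C.-M.~Chang, \emph{Witten index of BMN matrix quantum mechanics}, arXiv:2404.18442.
\bibitem{CDL} C.-M.~Chang, S.~Duary and K.~Liu, \emph{Finite-$N$ BMN index across all vacuum sectors}, arXiv:2605.25560.
\bibitem{KLP} S.~Komatsu, E.~Lee and C.~Patel, \emph{Matrix theory from holography}, arXiv:2609.13386.
\bibitem{CL} C.-M.~Chang and K.~Liu, \emph{ABJM/BMN index matching in the plane-wave limit}, arXiv:2609.07872.
\bibitem{GH} O.~Ganor and A.~Hanany, \emph{Small $E_8$ instantons and tensionless non-critical strings}, hep-th/9602120.
\bibitem{SW} N.~Seiberg and E.~Witten, \emph{Comments on string dynamics in six dimensions}, hep-th/9603003.
\bibitem{MNS} L.~Motl, A.~Neitzke and M.~M.~Sheikh-Jabbari, \emph{Heterotic plane wave matrix models and giant gluons}, hep-th/0306051.
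\bibitem{KR} H.-C.~Kim and S.~S.~Razamat, \emph{Six-dimensional superconformal indices from self-dual strings}, arXiv:2612.37267.
\bibitem{KKLPV} J.~Kim, S.~Kim, K.~Lee, J.~Park and C.~Vafa, \emph{Elliptic genus of E-strings}, arXiv:1411.2324.
\bibitem{Okazaki} T.~Okazaki, \emph{The 6d $(1,0)$ indices of M5-branes}, arXiv:2612.44047.
\bibitem{DS} P.~Diaconis and M.~Shahshahani, \emph{On the eigenvalues of random matrices}, J.\ Appl.\ Probab.\ \textbf{31A} (1994) 49.
\bibitem{BEHT} F.~Benini, R.~Eager, K.~Hori and Y.~Tachikawa, \emph{Elliptic genera of 2d $\mathcal N=2$ gauge theories}, arXiv:1308.4896.
\bibitem{Okounkov} A.~Okounkov, \emph{Lectures on K-theoretic computations in enumerative geometry}, arXiv:1512.07363.
\bibitem{BV} M.~Brion and M.~Vergne, \emph{Arrangement of hyperplanes I: rational functions and Jeffrey-Kirwan residue}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ \textbf{32} (1999) 715.
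\bibitem{BPV} J.~P.~Brennan, M.~V.~Pinto and W.~V.~Vasconcelos, \emph{The Jacobian module of a Lie algebra}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{321} (1990) 183.
\bibitem{Panyushev} D.~I.~Panyushev, \emph{The Jacobian modules of a representation of a Lie algebra and geometry of commuting varieties}, Compositio Math.\ \textbf{94} (1994) 181.
\bibitem{Rennemo} J.~V.~Rennemo, \emph{Factorisability in K-theory}, arXiv:2512.09420.
\bibitem{Mellit} A.~Mellit, \emph{Integrality of HLV kernels}, arXiv:1605.01299.
\bibitem{GK} E.~Getzler and M.~Kapranov, \emph{Modular operads}, Compositio Math.\ \textbf{110} (1998) 65.
\end{thebibliography}

\end{document}
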